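\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}

\title{Integrable fluids with constant pressure on graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cardona's theorem that every closed oriented graph manifold carries, for some metric, a non-vanishing steady Euler flow with non-constant analytic Bernoulli function. The flow is a multiple of a unit vector field which is Killing on the fibered pieces and turns across flat necks between them. The pressure is constant, and the Bernoulli function is an explicit polynomial on the pieces. The same construction realizes every admissible Morse-Bott function as a Bernoulli function.
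\end{abstract}

\maketitle

\section{Introduction}

An ideal fluid in equilibrium on a Riemannian three-manifold $(M,g)$ has a velocity field $X$ and a pressure $p$ that solve the steady Euler equations
\begin{equation}\label{eq:euler}
\begin{cases}
\nabla_XX=-\nabla p,\\
\dv X=0.
\end{cases}
\end{equation}
The Bernoulli function $B=p+\frac12|X|^2$ is then a first integral of $X$. If $M$ is closed and $B$ is analytic and non-constant, Arnold's structure theorem \cite{Arn} says that the regular levels of $B$ consist of tori on which the flow is linear. One can ask which manifolds support such a fluid, when the metric may be chosen freely.

Following \cite{Car}, we call a non-vanishing solution with non-constant analytic or Morse-Bott Bernoulli function an \textbf{Arnold flow}. By results of Etnyre--Ghrist \cite{EG} and Cieliebak--Volkov \cite{CV}, only graph manifolds can carry one. Cardona proved the converse \cite[Theorem 1]{Car}. The purpose of this note is to give a simpler proof of his theorem, which also yields the last sentence of the following statement.

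\begin{theorem}\label{thm:main}
On every closed oriented graph three-manifold there are a Riemannian metric and a non-vanishing solution of \eqref{eq:euler} whose Bernoulli function is analytic and non-constant. The pressure can be taken to be zero.
\end{theorem}

As in \cite{Car}, the metric and the velocity are $C^\infty$, and analyticity refers to a real analytic structure compatible with the smooth one. The same construction gives Cardona's realization theorem \cite[Theorem 2]{Car}, again with constant pressure. Admissible functions are those described by a molecule in the sense of Fomenko; see Section \ref{sec:bott}.

\begin{theorem}\label{thm:bott}
Every admissible Morse-Bott function $B$ on a closed oriented three-manifold $M$ is the Bernoulli function of a non-vanishing solution of \eqref{eq:euler} with constant pressure, for some metric. If $B$ is prescribed only up to a diffeomorphism of $M$, the Riemannian volume form can be prescribed as well.
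\end{theorem}

The proof in \cite{Car} builds a vector field and a one-form on each block of a decomposition, and joins them by an interpolation in seven stages. It then matches invariant volume forms, recovers a metric as in \cite{PRT}, and checks that the resulting Bernoulli function satisfies the hypotheses of Shiota's theorem on the equivalence of smooth and analytic functions \cite{Sh}. A second route is provided by Geiges, Hedicke and Sa\u{g}lam \cite{GHS}, who construct on every graph manifold a contact form $\lambda$ whose Reeb field has a Morse-Bott integral $B$. They use exact area forms with prescribed primitives near the boundary and a sewing lemma for contact forms \cite[Lemmas 3.3 and 3.4]{GHS}. To deduce Cardona's theorem one takes $B>0$, recovers a metric from the one-form $B\lambda$, and again applies \cite{Sh}.

We keep the outline common to both works: the flow is periodic on the pieces and linear on the tori between them. The simplification is to choose the metric first, making it flat near each gluing torus with \emph{both} adjacent fiber directions of unit length. A single rotation then joins the two directions, and the resulting unit vector field $R$ is geodesic and divergence-free. There is no one-form, volume form or contact condition to match. Moreover, $\sqrt{2B}\,R$ solves \eqref{eq:euler} for \emph{every} positive first integral $B$ of $R$. Thus $B$ takes no part in the interpolation, and we can choose it to be a polynomial instead of appealing to Shiota's theorem.

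The individual ingredients are known. Making a circle action geodesic by normalizing an invariant metric goes back to Wadsley \cite{Wad}, and metrics invariant under local torus actions are familiar from Cheeger--Gromov \cite{CG}. Shear flows on flat tori are standard steady solutions, see \cite{KKP}. Multiplying a steady flow by a suitable first integral is the localization device of Gavrilov \cite{Gav}; compare also \cite{Sl}. Finally, Cieliebak and Volkov \cite[Corollary 1.4]{CV} showed that a non-vanishing solution with analytic Bernoulli function can be rescaled to a unit geodesic field of another metric. Our construction runs in the opposite direction.

\medskip
\textbf{Organization of this article.} Section \ref{sec:pre} contains two standard lemmas, with proofs. Theorem \ref{thm:main} is proved in Section \ref{sec:arn} and Theorem \ref{thm:bott} in Section \ref{sec:bott}.

\section{Preliminaries}\label{sec:pre}

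Throughout, $M$ is a closed, connected, oriented three-manifold, $S^1=\R/2\pi\Z$ and $T^2=S^1\times S^1$. We regard vectors of $\R^2$ as constant vector fields on $T^2$. A vector is \emph{primitive} if its entries are coprime integers.

\subsection{Steady Euler flows with constant pressure}

Call a vector field \textbf{isobaric} if it solves \eqref{eq:euler} with constant pressure, that is, if $\nabla_XX=0$ and $\dv X=0$. This is a local condition.

\begin{lemma}\label{lem:iso}
The following vector fields are isobaric:
\begin{enumerate}
\item a Killing field of unit length;
\item a field $v(t)$ on $I\times T^2$ with the metric $dt^2+q$, where $v\colon I\to\R^2$ is a smooth path and $q$ is a fixed inner product on $\R^2$;
\item the product $hX$ of an isobaric field $X$ and a function $h$ with $X(h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For such a field $X$ the endomorphism $\nabla X$ is skew-symmetric. Hence its trace vanishes, and $g(\nabla_XX,Y)=-g(\nabla_YX,X)=-\frac12Y(|X|^2)=0$ for all $Y$.

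(2) The metric has constant coefficients, so $\nabla_Yv=dt(Y)\,v'$. Since $v$ and $v'$ are tangent to the tori, $\nabla_vv=0$ and $\dv v=dt(v')=0$.

(3) We have $\nabla_{hX}(hX)=h^2\nabla_XX$ and $\dv(hX)=h\dv X$.
\end{proof}

\subsection{Graph manifolds}

The manifold $M$ is a \textbf{graph manifold} if it can be cut along disjoint tori into Seifert fibered pieces \cite{Wal}. We use the following familiar description. Recall that every diffeomorphism of $T^2$ is isotopic to a linear one, given by an element of $GL(2,\Z)$.

\begin{lemma}\label{lem:graph}
Every graph manifold $M$ is obtained from a product $\Sigma\times S^1$ by gluing its boundary tori in pairs by linear maps, where $\Sigma\subset\R^2$ is a compact, possibly disconnected, surface bounded by disjoint round circles.
\end{lemma}

\begin{proof}
In each Seifert piece, cut out a fibered solid torus around every exceptional fiber and around one regular fiber. Each of these is diffeomorphic to $D^2\times S^1$. What remains is a circle bundle over a surface with boundary, and we cut the base along circles into planar surfaces and M\"obius bands. Since $M$ is orientable, the bundle is trivial over each planar surface. Over a M\"obius band its total space is the mapping torus of $(r,\varphi)\mapsto(-r,-\varphi)$ on $[-1,1]\times S^1$. The suspension orbits fiber this space over a disk with two exceptional fibers, so it splits into two solid tori and the product of a pair of pants with $S^1$.

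All pieces are now products with planar bases. Realize the bases as round disks with round holes, placed side by side in $\R^2$. Finally, isotope the gluing maps to linear ones, which does not change the diffeomorphism type.
\end{proof}

\section{Arnold flows in graph manifolds}\label{sec:arn}

\subsection{Gluing across flat necks}

A \emph{neck} in $M$ is an open set with coordinates $(t,u)\in(-1,1)\times T^2$. Its \emph{middle torus} is $\{t=0\}$.

\begin{definition}
A \textbf{circle structure} on $M$ consists of finitely many disjoint necks and a circle action without fixed points on the complement $M_0$ of their middle tori. In each neck, the generator $V$ of the action is required to equal a primitive vector $v_-$ on $\{t<0\}$ and a primitive vector $v_+$ on $\{t>0\}$. A smooth function on $M$ is \textbf{adapted} if it is $V$-invariant on $M_0$ and depends only on $t$ in each neck.
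\end{definition}

\begin{proposition}\label{prop}
Given a circle structure on $M$, there is a metric for which every adapted function is the Bernoulli function of a non-vanishing solution of \eqref{eq:euler} with constant pressure.
\end{proposition}

\begin{proof}
Average any metric on $M_0$ over the circle action and divide the result by $|V|^2$. This gives a metric $g_0$ for which $V$ is a unit Killing field.

In each neck, choose an inner product $q$ on $\R^2$ for which $v_-$ and $v_+$ both have unit length. This is possible because two primitive vectors are either linearly independent or equal up to sign. Let $v(t)$ be a smooth path in the unit circle of $q$, equal to $v_-$ for $t\le-\frac14$ and to $v_+$ for $t\ge\frac14$. Let $\chi\colon(-1,1)\to[0,1]$ be smooth, compactly supported, and equal to $1$ on $[-\frac12,\frac12]$. Set
\begin{equation}\label{eq:gR}
g=\chi(t)\,(dt^2+q)+(1-\chi(t))\,g_0,\qquad R=v(t).
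\end{equation}
Outside a compact subset of the neck these agree with $g_0$ and $V$. Hence they extend, by $g_0$ and $V$, to a smooth metric $g$ and a smooth vector field $R$ on $M$.

On the sets $\{|t|<\frac12\}$ we have $g=dt^2+q$, so $R$ has unit length and is isobaric by Lemma \ref{lem:iso}(2). Outside the sets $\{|t|\le\frac14\}$ we have $R=V$, and this is a unit Killing field of $g$. Indeed, in a neck $V$ preserves $\chi(t)$ and is a unit Killing field of both $dt^2+q$ and $g_0$. By Lemma \ref{lem:iso}(1), $R$ is therefore a unit isobaric field on all of $M$.

An adapted function $B$ satisfies $R(B)=0$. For any constant $p<\min B$, the field
\[
X=\sqrt{2(B-p)}\;R
\]
is non-vanishing, is isobaric by Lemma \ref{lem:iso}(3), and satisfies $p+\frac12|X|^2=B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to find a circle structure with a non-constant analytic adapted function. Present $M$ as in Lemma \ref{lem:graph}, and let $\theta$ be the coordinate of the factor $S^1$. Write the boundary circles of $\Sigma$ as $\{|z-c_j|=r_j\}$, with polar angles $\varphi_j$ around $c_j$. Consider the polynomial
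\[
f(z)=-K\prod_j\bigl(|z-c_j|^2-r_j^2\bigr),\qquad z\in\R^2,
\]
where $K>0$. It tends to $-\infty$ at infinity and vanishes exactly on the circles, with $df\neq0$ there. In particular it changes sign across each circle, and $\Sigma=\{f\ge0\}$. For $K$ large, $\{|f|<1\}\times S^1$ is a disjoint union of two-sided collars of the boundary tori, and the $j$-th collar has analytic coordinates
\[
(t,u)=\bigl(f,(\varphi_j,\theta)\bigr)\in(-1,1)\times T^2.
\]

We perform the gluing with these collars. That is, we obtain $M$ from the open set $\{f>-1\}\times S^1$ by identifying paired collars through
\[
(t,u)\longmapsto(-t,Au),
\]
where $A\in GL(2,\Z)$ is the corresponding gluing map. These identifications are analytic and preserve $f^2=t^2$. Hence $M$ inherits an analytic structure, and
\[
B=1+f^2
\]
is a non-constant analytic function on $M$.

Each pair of collars becomes a neck, and $M_0=\{f>0\}\times S^1$. The field $V=\partial_\theta$ defines a circle structure, with $v_+=(0,1)$ and $v_-=A^{-1}(0,1)$. The function $B$ is independent of $\theta$ and equals $1+t^2$ in each neck, so it is adapted. Proposition \ref{prop}, with $p=0$, concludes the proof. \qed

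\begin{remark}
The choice of analytic structure is immaterial. Diffeomorphic closed analytic manifolds are analytically diffeomorphic \cite[Section 2.5]{Hi}, so the solution can be transported to any compatible analytic structure fixed in advance.
\end{remark}

\begin{remark}
One can make $B$ both analytic and Morse-Bott, by running the same proof with $e^{|z-a|^2}f$ in place of $f$. By Sard's theorem, $\log f+|z-a|^2$ is a Morse function on $\{f>0\}$ for almost every $a\in\R^2$. The critical set of $B$ then consists of non-degenerate circles and of the middle tori, near which $B=1+t^2$.
\end{remark}

\section{Realization of Morse-Bott functions}\label{sec:bott}

\subsection{Atoms and admissible functions}

In the theory of Bott integrable systems \cite{BF}, a molecule describes a function by specifying the neighborhoods of its singular leaves, called atoms, and the way they are glued. This is the sense in which admissible functions are realized in \cite[Section 4 and Appendix]{Car}. We spell out what is needed.

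Let $B$ be a non-constant Morse-Bott function on $M$, and let $L$ be a component of a level set $B^{-1}(c)$ that contains a critical point. The \emph{atom} of $L$ is the component of $B^{-1}([c-\varepsilon,c+\varepsilon])$ containing $L$, for small $\varepsilon>0$.

\begin{definition}
The function $B$ is \textbf{admissible} if each atom is the mapping torus of an orientation-preserving diffeomorphism $\tau$ of a compact connected oriented surface $P$, with $\tau^2=\operatorname{id}$, in such a way that $B$ is induced by a $\tau$-invariant function on $P$.
\end{definition}

This includes the five simple blocks and the general $3$-atoms of \cite{Car}. In particular, critical tori and Klein bottles are allowed. For these $P=[-1,1]\times S^1$, and $\tau$ is the identity or $(r,\varphi)\mapsto(-r,-\varphi)$, respectively.

\subsection{Proof of Theorem \ref{thm:bott}}

We construct a circle structure to which $B$ is adapted. Take the atoms to be disjoint. On each of them the suspension flow, normalized to have least period $2\pi$, is a circle action without fixed points that preserves $B$. Let $V$ be its generator. The action is free near the boundary of the atom: if $\tau\ne\operatorname{id}$, then $\tau$ is a half-turn around each of its fixed points, so these lie in the interior of $P$.

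There are no critical points outside the atoms, and the boundary components of the atoms are tori. By the normalized gradient flow of $B$, each component of the complement of the atoms is a product of an interval and a torus. Prolonging these products slightly into the atoms, we obtain disjoint open sets $W\cong(a,b)\times T^2$, with coordinates $(s,w)$ such that $B=s$.

Near each end of $W$ the circle acts freely and preserves $s$. The quotient is an annulus fibered in circles by $s$, and a principal circle bundle over an annulus is trivial. Hence near each end there are coordinates $(s,\psi_s(w))$ in which $V=(0,1)$, where $\psi_s$ is a smooth family of diffeomorphisms of $T^2$. Compose the family near $s=b$ with an element $A\in GL(2,\Z)$ so that its members become isotopic to those of the family near $s=a$. After shrinking the two ends, we can join the two families into one smooth family $\psi_s$, $s\in(a,b)$.

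Put $u=\psi_s(w)$, and let $t\in(-1,1)$ be the increasing affine rescaling of $s$. In these coordinates $W$ is a neck, with $V=(0,1)$ near $t=-1$ and $V=A(0,1)$ near $t=1$. Redefine $V$ to equal these constant vectors on the whole of $\{t<0\}$ and $\{t>0\}$, respectively. This is a circle structure to which $B$ is adapted, and Proposition \ref{prop} gives the required metric $g$ and solution $X$.

Finally, let $\mu$ be a volume form, and orient $M$ by it. For a constant $k>0$, replacing $(g,X)$ by $(k^2g,X/k)$ preserves the equations and the function $B$. We may therefore assume that $\int_M\operatorname{vol}_g=\int_M\mu$. By Moser's theorem \cite{Mo}, two positive volume forms with the same integral on a closed connected manifold differ by a diffeomorphism isotopic to the identity. If $\Phi^*\operatorname{vol}_g=\mu$, then $(\Phi^*g,\Phi^*X)$ is a solution with constant pressure, volume form $\mu$ and Bernoulli function $B\circ\Phi$. \qed

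\end{document}
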